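\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\Delta}
\newcommand{\G}{\Gamma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\lk}{\operatorname{link}}

\begin{document}
\title{Zero Divisors and the $h$-vectors of Flag Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Constantinescu and Varbaro proved that the $h$-vector of a vertex decomposable, flag simplicial complex is an $f$-vector. We give a short proof, based on two linear forms with product zero, which applies to every Cohen-Macaulay, flag complex. A variant proves Kalai's conjecture on the $f$-vectors of these complexes.
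\end{abstract}

\section{Introduction}

The theorem of Kruskal and Katona describes the $f$-vectors of simplicial complexes, and a theorem of Frankl, F\"uredi and Kalai \cite{FFK} describes those of balanced complexes. Frohmader \cite{Fr} showed that the $f$-vector of a flag complex is always of the second kind. Kalai predicted that the Cohen-Macaulay property can be preserved as well (see \cite[Conjecture 3.3]{Zh}):

\begin{conjecture}[Kalai]\label{kalai}
Every Cohen-Macaulay, flag simplicial complex has the same $f$-vector as some Cohen-Macaulay, balanced simplicial complex.
\end{conjecture}

\noindent This would force the $h$-vector of such a complex to be an $f$-vector, as would a conjecture of Eisenbud, Green and Harris \cite{EGH}. Motivated by both, Constantinescu and Varbaro \cite[Theorem 3.3]{CV} established the inclusion
\begin{equation}\label{inclusion}
\left\{\begin{array}{c}
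\text{$h$-vectors of vertex decomposable,}\\
\text{flag simplicial complexes}
\end{array}\right\}
\subseteq
\left\{\begin{array}{c}
\text{$f$-vectors of}\\
\text{simplicial complexes}
\end{array}\right\}.
\end{equation}
They split the $h$-vector along a shedding vertex, present the Stanley-Reisner ring of the link as a quotient of that of the deletion, and prove a lemma comparing the $h$-vectors of two Cohen-Macaulay algebras of different dimensions. The resulting inequality lets them attach a cone to a rev-lex complex.

Caviglia, Constantinescu and Varbaro \cite{CCV} extended \eqref{inclusion} to all Cohen-Macaulay, flag complexes. Using the marriage theorem and a genericity argument, they find a regular sequence of products of linear forms in the Stanley-Reisner ideal. They then apply Abedelfatah's theorem \cite{Ab} that the Eisenbud-Green-Harris conjecture holds for such sequences. A proof of the whole Eisenbud-Green-Harris conjecture in characteristic zero appears in the recent preprint \cite{OA}. None of these results will be used here.

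Section 2 fixes notation and states the two textbook facts that we need: the existence of an Artinian reduction and the Kruskal-Katona theorem. Both are also used in \cite{CV}.

In Section 3 we prove \eqref{inclusion}, directly in its Cohen-Macaulay form (Theorem \ref{main}). We pass to an Artinian reduction once and pick nonzero linear forms $x,y$ with $xy=0$. Each of them splits the Hilbert series in two parts, and the coefficientwise maximum and minimum of these parts can be glued by a cone. The one inequality required is immediate from $xy=0$. So there is no need for shedding vertices, for the comparison lemma of \cite{CV}, or for the regular sequence of \cite{CCV}. Two ideas are borrowed. The cone over a rev-lex subcomplex is the last step in \cite{CV}. Letting the preferred linear factor depend on the degree goes back to \cite[Section 4]{Ab}; the maximum and minimum make this choice in all degrees at once.

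Section 4 is not needed for \eqref{inclusion}. There we combine the same method with Frohmader's argument and prove Conjecture \ref{kalai} (Corollary \ref{kalaitrue}). Special cases were obtained in \cite{CV} and by Browder \cite{Br}. The balanced complex produced in \cite{CCV} has the right $h$-vector, but possibly a larger dimension and hence a different $f$-vector. We are not aware of an earlier proof of the full conjecture.

\section{Preliminaries}

General references are the books \cite{St} and \cite{BH}. Simplicial complexes are finite and contain the empty face. We record the $f$-vector of $\G$ in the polynomial $f_\G(t)=\sum_{F\in\G}t^{|F|}$, and call any polynomial of this form an \emph{$f$-polynomial}. The $h$-vector of a $(d-1)$-dimensional complex $\D$ is the list of coefficients of $h_\D(t)=\sum_{F\in\D}t^{|F|}(1-t)^{d-|F|}$.

Let $K$ be a field and $S=K[x_1,\ldots,x_n]$. The Stanley-Reisner ring of a complex $\D$ on $\{1,\ldots,n\}$ is $K[\D]=S/I_\D$, where $I_\D$ is generated by the monomials $\prod_{i\in F}x_i$ with $F\notin\D$. The complex is \emph{flag} if $I_\D$ is generated by products $x_ix_j$. It is \emph{Cohen-Macaulay} if $K[\D]$ is so for some field $K$, which can then be taken infinite. Vertex decomposable complexes (pure by definition, as in \cite{CV}) are shellable \cite{PB} and therefore Cohen-Macaulay. We will use nothing else about them.

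For a graded algebra $A$ we write $H_A=\sum_k(\dim_KA_k)t^k$. The first fact we need is the following (see \cite[Chapter II]{St}).

\begin{thm}[Artinian reduction]\label{reduction}
Let $\D$ be $(d-1)$-dimensional and Cohen-Macaulay over an infinite field $K$. There are linear forms $\theta_1,\ldots,\theta_d$ such that $K[\D]/(\theta_1,\ldots,\theta_d)$ is Artinian, with Hilbert series $h_\D$.
\end{thm}

For a polynomial $a$, let $a_k$ be the coefficient of $t^k$. We write $a\le b$ if $a_k\le b_k$ for all $k$, and we denote by $a\vee b$ and $a\wedge b$ the coefficientwise maximum and minimum. In the \emph{rev-lex order} on the $k$-subsets of $\NN$, a set $F$ precedes $G$ if the largest element of their symmetric difference lies in $G$. The second fact is due to Kruskal \cite{Kr} and Katona \cite{Ka}.

\begin{thm}[Kruskal-Katona]\label{KK}
Let $a$ be an $f$-polynomial, and let $C(a)$ consist, for every $k$, of the first $a_k$ subsets of $\NN$ of size $k$ in rev-lex order. Then $C(a)$ is a simplicial complex.
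\end{thm}

\begin{corollary}\label{closure}
If $a$ and $b$ are $f$-polynomials, then so are $a\vee b$ and $a\wedge b$. If moreover $b\le a$, then so is $a+tb$.
\end{corollary}
\begin{proof}
For the first two take $C(a)\cup C(b)$ and $C(a)\cap C(b)$. If $b\le a$, then $C(b)\subseteq C(a)$, and we take $C(a)\cup\{F\cup\{u\}: F\in C(b)\}$ for a new vertex $u$.
\end{proof}

\section{$h$-vectors of Cohen-Macaulay Flag Complexes}

The idea is to prove the statement for all quotients of the Artinian reduction, since these form a class on which one can induct freely.

\begin{prop}\label{key}
Let $Q\subseteq S$ be an ideal generated by linear forms and products of two linear forms, with $S/Q$ Artinian. Then $H_A$ is an $f$-polynomial for every nonzero graded quotient $A$ of $S/Q$.
\end{prop}
\begin{proof}
We use induction on $\dim_KA$.

Suppose first that no two nonzero elements of $A_1$, equal or not, have product zero. Then each generator of $Q$ has a linear factor that vanishes in $A$. Thus $Q$ lies in the ideal $L\subseteq S$ generated by the linear forms vanishing in $A$. The polynomial ring $S/L$ is then Artinian, so it is $K$. Hence $A=K$ and $H_A=1$, the $f$-polynomial of $\{\emptyset\}$.

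Otherwise, take nonzero $x,y\in A_1$ with $xy=0$, and set
\[
p=H_{A/xA},\qquad p'=H_{A/\ann(x)},\qquad q=H_{A/yA},\qquad q'=H_{A/\ann(y)}.
\]
These four quotients of $A$ are nonzero and proper, so by induction $p,p',q,q'$ are $f$-polynomials. Rank-nullity for multiplication by $x$ and by $y$ gives
\[
H_A=p+tp'=q+tq'.
\]
In each degree $k\geq 1$ we have $p_k+p'_{k-1}=q_k+q'_{k-1}$, so the larger of $p_k,q_k$ is paired with the smaller of $p'_{k-1},q'_{k-1}$. That is,
\[
H_A=(p\vee q)+t\,(p'\wedge q').
\]
Since $yA\subseteq\ann(x)$, we have $p'\le q$, and hence $p'\wedge q'\le p\vee q$. By Corollary \ref{closure}, $H_A$ is an $f$-polynomial.
\end{proof}

The main theorem, and with it \eqref{inclusion}, follows at once.

\begin{thm}\label{main}
Let $\D$ be a flag simplicial complex which is vertex decomposable or, more generally, Cohen-Macaulay. Then $h(\D)=f(\G)$ for some simplicial complex $\G$.
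\end{thm}
\begin{proof}
Take $\theta_1,\ldots,\theta_d$ as in Theorem \ref{reduction}. Because $\D$ is flag, Proposition \ref{key} applies to $Q=I_\D+(\theta_1,\ldots,\theta_d)$ and $A=S/Q$, and $H_A=h_\D$.
\end{proof}

We end the section with two comments on the role of the pair $x,y$.

\begin{remark}
Flagness serves only to produce this pair. The boundary of a triangle is vertex decomposable but not flag. Its Artinian reduction $K[x]/(x^3)$ has no such pair, and $1+t+t^2$ is not an $f$-polynomial.
\end{remark}

\begin{example}
In \cite{CV} a single splitting $p+tp'$ is used, and the work goes into proving $p'\le p$ for a shedding vertex. For an arbitrary linear zero divisor this inequality is false. Let
\[
A=\mathbb Q[u,v,w,y]/(u^2,v^2,w^2,y^2,uy,vy,wy),\qquad x=u+v+w.
\]
Then $xy=0$, while $p=1+3t$ and $p'=1+3t+t^2$. The second splitting is what makes the inequality unnecessary.
\end{example}

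\section{Balanced Complexes and Kalai's Conjecture}

A complex is \emph{$r$-colorable} if its vertices can be colored with $r$ colors so that no face repeats a color. A $(d-1)$-dimensional, $d$-colorable complex is \emph{balanced}. We call the $f$-polynomial of an $r$-colorable complex an \emph{$r$-colorable polynomial}. In this section the Kruskal-Katona theorem is replaced by its colored version (\cite{FFK}; see also \cite[Section 3]{Fr}).

\begin{thm}[Frankl-F\"uredi-Kalai]\label{FFK}
Let $r\ge1$ and let $a$ be an $r$-colorable polynomial. Let $C_r(a)$ consist, for every $k$, of the first $a_k$ sets in rev-lex order among the $k$-subsets of $\NN$ whose elements are distinct modulo $r$. Then $C_r(a)$ is a simplicial complex with $f$-polynomial $a$.
\end{thm}

The complex $C_r(a)$ is colored by the residues modulo $r$. The only $0$-colorable polynomial is $1$, and we put $C_0(1)=\{\emptyset\}$. As in Corollary \ref{closure}, unions and intersections of these complexes realize maxima and minima. In particular, a maximum of finitely many $r$-colorable polynomials is $r$-colorable.

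The next proof carries over to Artinian algebras the argument of \cite[Section 4]{Fr}, where one selects a vertex with the largest link and removes its non-neighbors one at a time.

\begin{prop}\label{colored}
Let $\D$ be a flag complex, and let $\theta_1,\ldots,\theta_d$ be linear forms such that $R=K[\D]/(\theta_1,\ldots,\theta_d)$ is Artinian. Then $H_A$ is $d$-colorable for every nonzero graded quotient $A$ of $R$.
\end{prop}
\begin{proof}
We use induction on $d$. If $\D$ has no vertices, which is forced when $d=0$, then $H_A=1$. So assume that $\D$ has a vertex. For each vertex $v$ set
\[
N(v)=\{w:\{v,w\}\notin\D\},\qquad A^v=A/(x_w:w\in N(v)),\qquad a^v=H_{A^v}.
\]

\emph{Claim. The Hilbert series of every nonzero graded quotient of $A^v$ is $(d-1)$-colorable.}

Since $\D$ is flag, so is $\lk_\D v=\{F\in\D: v\notin F,\ F\cup\{v\}\in\D\}$, and
\[
K[\D]/(x_w:w\in N(v))=K[\lk_\D v][x_v].
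\]
Some $\theta_i$ involves $x_v$, for otherwise $R$ would surject onto $K[x_v]$. Using this $\theta_i$ to eliminate $x_v$, we see that the Artinian ring $R/(x_w:w\in N(v))$ is $K[\lk_\D v]$ modulo $d-1$ linear forms. As $A^v$ is a quotient of this ring, the claim follows by induction.

Fix $v$, write $N(v)=\{w_1,\ldots,w_m\}$, and let $J_j=(x_{w_1},\ldots,x_{w_j})\subseteq A$, with $J_0=0$. The module $J_j/J_{j-1}$ is generated by $x_{w_j}$, which is killed by $x_u$ for all $u\in N(w_j)$. So its Hilbert series is $tc^j$, where $c^j$ is the Hilbert series of a graded quotient of $A^{w_j}$. Omitting the indices $j$ with $c^j=0$, we obtain
\begin{equation}\label{filtration}
H_A=a^v+t\sum_jc^j,\qquad c^j\le a^{w_j},
\end{equation}
and by the claim $a^v$ and all the $c^j$ are $(d-1)$-colorable. Now define
\[
g^v=a^v+t\sum_j(a^v\wedge c^j).
\]
Start from $C_{d-1}(a^v)$ and, for each $j$, attach a cone with a new apex over the subcomplex $C_{d-1}(a^v)\cap C_{d-1}(c^j)$. The result has $f$-polynomial $g^v$. No face contains two apexes, so we may give all of them one new color. Hence $g^v$ is $d$-colorable.

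By \eqref{filtration}, $g^v\le H_A$ for every $v$, with equality in degree $0$. Given $k\ge0$, choose $v$ so that $a^v_k$ is as large as possible. For this $v$ we have $c^j_k\le a^{w_j}_k\le a^v_k$ for all $j$, so $g^v$ and $H_A$ agree in degree $k+1$. Therefore $H_A=\bigvee_v g^v$, which is $d$-colorable.
\end{proof}

\begin{corollary}\label{kalaitrue}
Let $\D$ be a $(d-1)$-dimensional Cohen-Macaulay, flag complex. Then $h(\D)$ is the $f$-vector of a $d$-colorable complex, and $f(\D)$ is the $f$-vector of a Cohen-Macaulay, balanced complex. In particular, Conjecture \ref{kalai} holds.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{reduction} and Proposition \ref{colored}. By a theorem of Bj\"orner, Frankl and Stanley \cite[Theorem 1]{BFS}, every $d$-colorable polynomial is the $h$-polynomial of a $(d-1)$-dimensional Cohen-Macaulay, balanced complex. Two complexes with the same dimension and the same $h$-polynomial have the same $f$-vector.
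\end{proof}

\begin{remark}
The complexes built in Sections 3 and 4 need not be flag. Our arguments therefore do not decide the stronger conjecture of \cite{CV} that $h(\D)$ is always the $f$-vector of a flag complex.
\end{remark}

\end{document}
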